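# Combinatorial Quantization of Chern-Simons Theory at Irrational Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev, Grosse and Schomerus constructed the $*$-algebra of observables of the Hamiltonian Chern-Simons theory and determined when its Haar functional is positive. We prove a converse that does not depend on the choice of a functional. For every simple Lie algebra, every irrational level and every closed surface of genus at least four, the algebra has no nonzero $*$-representation by bounded operators. The same holds with marked points whose weights are small compared with the genus.

## 1 Introduction

In the Lagrangian formulation of Chern-Simons theory the level $k$ is quantized by gauge invariance. In the combinatorial quantization of [AGS1, AGS2, BR] the algebra of observables also exists for irrational $k$, so any restriction on $k$ has to come from positivity. The positivity theorem of [AGS1] says that the Haar functional defines a scalar product exactly when all quantum dimensions are positive, given a sign condition on the Clebsch-Gordan maps. Its authors interpret this as quantization of the level. The theorem concerns a single functional, however. It leaves room for other scalar products, on the algebra or on a quotient of it. On the torus these do exist: for $sl_2$ the observables lie in a noncommutative torus [FG], which has bounded $*$-representations at every real level.

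Much has been learned since. At integer level the underlying categories are unitary [Ki, We1], and the unitary representations of the truncated algebra were classified in [AS]. The algebra has been identified with a skein algebra [BFK, BFR1] and placed within factorization homology [BBJ, GJS]. Its ring theory is studied in [BFR1] for generic $q$ and in [BFR2] at roots of unity. Hermitian forms have been analysed on particular families of modules of related algebras, for instance in [KL, We2]. For $sl_2$ the observables are explicit difference operators [DS], so one can compute signs directly. No comparable formulas are available for general $\mathfrak g$, and to our knowledge it was not known in higher rank whether positivity restricts the level at all.

We show that it does, for all simple Lie algebras (Theorem 2). The representations that we exclude need not be finite dimensional, faithful, tracial or covariant under the mapping class group. Of the $*$-operation we use only its action on the Wilson loops along one curve.

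Section 2 states the theorem and explains the mechanism behind it. Section 3 treats Wilson lines in an annulus, and Section 4 supplies two finiteness statements. These two sections adapt known results, and we include proofs because we need them for every $q$ that is not a root of unity. The new arguments follow. In Section 5 the braiding of two Wilson lines is used to locate the possible edges of the spectrum of a Wilson loop. In Section 6 we deduce that this spectrum fills the compact torus. In Section 7 we show that its singular points force Jordan blocks.

## 2 Physical motivations and the main theorem

### 2.1 Notations

Let $\mathfrak g$ be a complex simple Lie algebra with weight lattice $P\subset\mathfrak h^*$, Weyl group $W$, fundamental weights $\omega_i$ and $\rho=\sum\omega_i$. We write $|\lambda|^2=(\lambda,\lambda)$, also for complex $\lambda$, and give the short roots square length $2$. The dominant conjugate of $\xi\in P$ is $\xi^+$. Put
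$$\kappa=d\,(k+h^\vee),\qquad q^x=e^{i\pi x/\kappa},$$
where $d$ is the ratio of the square lengths of long and short roots. *Throughout, $k$ is real and irrational.*

The finite dimensional weight modules of $U_q(\mathfrak g)$ form a semisimple ribbon category $\mathcal C$ with simple objects $V_\eta$. Weight spaces are denoted by $V[\nu]$. The $R$-matrix is $q^{H\otimes H}(1+\dots)$, where the omitted terms raise the first weight and lower the second. The twist $\theta$ acts on a module of highest weight $\lambda-\rho$ by $\theta_\lambda=q^{|\lambda|^2-|\rho|^2}$.

Let $T=\mathrm{Hom}(P,\mathbb C^\times)$ and let $T_c$ be its compact subtorus. Each $\lambda\in\mathfrak h^*$ gives a point $q^{2\lambda}\in T$. For $f\in\mathbb C[P]$ we write $f(\lambda)$ for the value at this point, so that $e^\nu(\lambda)=q^{2(\lambda,\nu)}$, and we put $f^\nu(\lambda)=f(\lambda+\nu)$. The characters $\chi_V$ span $\mathcal R=\mathbb C[P]^W$. Two weights are *equivalent* if every $f\in\mathcal R$ takes the same value on them. We call $\lambda$ an *eigenvalue* of an $\mathcal R$-module if $fv=f(\lambda)v$ for some $v\ne0$ and all $f$.

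Since $\kappa$ is irrational, there is a $\mathbb Q$-linear map $r:\mathbb C\to\mathbb Q$ with $r(1)=1$ and $r(\kappa)=0$. It induces a $W$-equivariant map $r:\mathfrak h^*\to P\otimes\mathbb Q$. If $\lambda$ and $\mu$ are equivalent, then $r(\mu)\in Wr(\lambda)$.

### 2.2 Observables and flatness

Let $\Sigma$ be a closed oriented surface of genus $g$ with a graph on it. Remove a disc from each plaquette to obtain $\Sigma^\circ$. The $j$-th hole carries a dominant weight $I_j$, which is zero unless the plaquette contains a marked point.

Let $\mathcal S$ be the skein category of $\Sigma^\circ$. Its objects are framed points colored by $\mathcal C$. Its morphisms are linear combinations of colored ribbon graphs in $\Sigma^\circ\times[0,1]$, modulo the local relations of $\mathcal C$. The algebra of observables of [AGS1] is
$$\mathcal A=\mathcal S(\emptyset,\emptyset),$$
see [BFK] and [BFR1, Theorem 6.9]. We take this as the definition.

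An oriented simple closed curve $c$ gives a homomorphism $W_c:\mathcal R\to\mathcal A$, which sends $\chi_V$ to the Wilson loop colored by $V$. The loops $p_j$ around the holes are central. An $\mathcal A$-module is *flat* if
$$W_{p_j}(f)=f(I_j+\rho)\quad\text{on it, for all } j \text{ and } f. \tag{2.1}$$
The quotient of $\mathcal A$ by these relations is the algebra $\mathcal A_{CS}$ of Chern-Simons observables. The $*$-operation satisfies (cf. [AGS2, AS])
$$W_c(\chi_V)^*=W_c(\chi_{V^*}). \tag{2.2}$$

**Definition 1** *(balanced curve).* Let $c$ cut $\Sigma^\circ$ into two parts $\Sigma_1,\Sigma_2$ of genus $g_1,g_2$. We call $c$ *balanced* if, for $a=1,2$, the weight
$$(2g_a-3)\rho-\sum_{j\in\Sigma_a}I_j$$
has nonnegative scalar product with every dominant weight.

Without marked points a balanced curve exists as soon as $g\ge4$. For any given marked points it exists when $g$ is large.

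**Theorem 2** *(no bounded representations).* *Let $k$ be irrational and let $c$ be balanced. There is no flat unital representation of $\mathcal A$ by bounded operators on a nonzero Hilbert space in which the Wilson loops along $c$ satisfy (2.2).*

The following picture may guide the reader. The joint eigenvalues of the $W_c(f)$ describe the holonomy along $c$. A Wilson line that crosses $c$ multiplies this holonomy by elements $q^{2\nu}$. At irrational level such shifts can approach every point of $T_c$, including the walls where the holonomy is singular. At a wall the Wilson loops acquire Jordan blocks, as the Gelfand-Tsetlin operators do in [FGR], and normal operators cannot have those. The main difficulty is that the shifts might vanish on a representation and so confine its spectrum.

## 3 Wilson lines in an annulus

In this section we describe the neighbourhood of the curve $c$. The result is a family of modules with which the spectrum can be probed on both sides of $c$.

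### 3.1 Principal series

Let $\mathcal N$ be the skein category of the annulus. We put all points on one radius and fuse them, so that the objects are those of $\mathcal C$. Placing one annulus inside another makes $\mathcal N$ a rigid monoidal category. In $Y\otimes Z$ the factor $Y$ is the inner one.

The Wilson loops along the two boundary circles give endomorphisms $f^{in},f^{out}$ of every object, and these commute with all morphisms. One full rotation of the annulus gives an automorphism $U_Y$, with $U_{Y\otimes Z}=U_Y\otimes U_Z$.

An *$\mathcal N$-module* is a linear functor from $\mathcal N$ to vector spaces. Precomposition with $Z\otimes-$ and with $Z^*\otimes-$ are exact and adjoint operations. Hence
$$\mathrm{Ext}^\bullet\big(G,F(Z\otimes-)\big)=\mathrm{Ext}^\bullet\big(G(Z^*\otimes-),F\big). \tag{3.1}$$
Here $U_Z$ on the left corresponds to its transpose $U_{Z^*}^{-1}$ on the right. The same holds for $-\otimes Z$.

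Let $M_\lambda$ and $M^\vee_\lambda$ be the Verma module and the dual Verma module of highest weight $\lambda-\rho$. Run a line colored by such a module $X$ through the hole of the annulus. Evaluation of ribbon graphs then gives a functor $Y\mapsto X\otimes Y$ from $\mathcal N$ to $U_q(\mathfrak g)$-modules. We fix orientations so that $f^{in}$ acts by $f(\lambda)$ and $U_Y$ acts by $\theta_{X\otimes Y}\theta_X^{-1}$. The same convention orients the loops $p_j$. Define
$$\Delta_{\lambda,\mu}(Y)=\mathrm{Hom}_{U_q(\mathfrak g)}(M_\mu,M_\lambda^\vee\otimes Y).$$
Taking the coefficient of the top vector $v_\lambda\in M^\vee_\lambda$ identifies this space with $Y[\mu-\lambda]$. The operators $f^{in}$ and $f^{out}$ act on it by $f(\lambda)$ and $f(\mu)$.

We also need a first order deformation. Fix a simple root $\alpha$ and put $\mathbb D=\mathbb C[\epsilon]/(\epsilon^2)$. The same construction over $\mathbb D$, with weights $\lambda+\epsilon\alpha$ and $\mu+\epsilon\alpha$, gives a module $\Delta^\epsilon_{\lambda,\mu}$ with $\Delta^\epsilon_{\lambda,\mu}(Y)\cong Y[\mu-\lambda]\otimes\mathbb D$.

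**Lemma 3** *(filtrations).*

1. *$\Delta_{\lambda,\mu}(Z\otimes-)$ has a $U_Z$-stable filtration with subquotients $\Delta_{\lambda+\nu,\mu}\otimes Z[\nu]$, on which $U_Z$ acts by $\theta_{\lambda+\nu}/\theta_\lambda$.*
2. *$\Delta_{\lambda,\mu}(-\otimes Z)$ has a $U_Z$-stable filtration with subquotients $\Delta_{\lambda,\mu-\nu}\otimes Z[\nu]$, on which $U_Z$ acts by $\theta_\mu/\theta_{\mu-\nu}$.*

*If the shifted weights are pairwise inequivalent, the filtration splits. The same statements hold over $\mathbb D$ for $\Delta^\epsilon$.*

**Proof:** The module $M^\vee_\lambda\otimes Z$ is filtered by the $M^\vee_{\lambda+\nu}\otimes Z[\nu]$, and $M_\mu\otimes Z^*$ is filtered by the $M_{\mu-\nu}\otimes Z[\nu]^*$. Since Hom is left exact, we obtain filtrations whose subquotients embed into the stated ones. The dimensions add up correctly for every $Y$, so these embeddings are onto. The formula for $U_Z$ in terms of twists gives the scalars. In the inequivalent case the generalized eigenspaces of $\mathcal R^{in}$, respectively $\mathcal R^{out}$, provide the splitting. ∎

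### 3.2 The spherical vector

Call $\lambda$ *antidominant* if $(\lambda,\beta)\notin\frac n2|\beta|^2+\kappa\mathbb Z$ for all positive roots $\beta$ and all integers $n\ge1$. This holds whenever $r(\lambda)$ lies in the closed negative Weyl chamber.

For $\varphi\in\mathcal N(\emptyset,V)$ let $\gamma(\varphi)(\lambda)\in V[0]=\Delta_{\lambda,\lambda}(V)$ be the image of $1\in\Delta_{\lambda,\lambda}(\emptyset)$. Let $\mathbb C_\lambda$ and $\mathbb D_\lambda$ be the $\mathcal R$-modules given by evaluation at $\lambda$ and at $\lambda+\epsilon\alpha$.

The next proposition is a form of the separation of variables and the determinant formula of Joseph and Letzter [JL]. The proof combines ideas of [Bau], [EK] and [Bal].

**Proposition 4** *(spherical vector).* *The $\mathcal R$-module $\mathcal N(\emptyset,V)$ is free and $\gamma$ is injective. For antidominant $\lambda$ and every $\mathcal N$-module $G$,*
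$$\mathrm{Ext}^\bullet(\Delta_{\lambda,\lambda},G)=\mathrm{Ext}^\bullet_{\mathcal R}(\mathbb C_\lambda,G(\emptyset)),\qquad \mathrm{Hom}(\Delta^\epsilon_{\lambda,\lambda},G)=\mathrm{Hom}_{\mathcal R}(\mathbb D_\lambda,G(\emptyset)). \tag{3.2}$$

**Proof:** Fuse all strands that cross a radius. This shows that $\mathcal N(\emptyset,V)$ is spanned by the elements
$$\varphi_\Phi=\Phi\circ(U_{V_\eta}\otimes1)\circ\mathrm{coev},\qquad\Phi\in\mathrm{Hom}_{\mathcal C}(V_\eta\otimes V_\eta^*,V).$$
Let $v_s$ be a basis of $V_\eta$ with weights $\nu_s$, and $v^s$ the dual basis. Triangularity of the $R$-matrix gives
$$\gamma(\varphi_\Phi)=\theta_{\eta+\rho}\sum_s q^{-2(\rho,\nu_s)}\,e^{\nu_s}\,\Phi(v_s\otimes v^s). \tag{3.3}$$
By the standard description of intertwiners [Lu, §23.3], the coefficient of the highest term $e^\eta$ identifies $\mathrm{Hom}_{\mathcal C}(V_\eta\otimes V_\eta^*,V)$ with
$$V[0]_\eta=\{v\in V[0]:\ E_i^{(\eta,\alpha_i^\vee)+1}v=0\ \text{ for all } i\}.$$

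Each $\ker E_i^n$ is spanned by a subset of the dual canonical basis of $V$ [Lu, Bau]. For a basis vector $b$ of weight zero, let $\eta_b$ be the least dominant weight with $b\in V[0]_{\eta_b}$. Choose $\varphi_b$ of the form $\varphi_\Phi$ with highest term $be^{\eta_b}$. The map $\gamma$ is $\mathcal R$-linear. Induction on highest terms shows that it is injective and that the $\varphi_b$ form an $\mathcal R$-basis.

We claim that $\delta=\det(\gamma(\varphi_b))$ is a nonzero multiple of
$$\Psi=\prod_{\beta>0}\prod_{n\ge1}\big(q_\beta^{-n}e^{\beta/2}-q_\beta^{\,n}e^{-\beta/2}\big)^{\dim V[n\beta]},\qquad q_\beta=q^{|\beta|^2/2}.$$

First take $\mathfrak g=sl_2$ and $V$ of integer spin $m$. There is one $b$, and $\eta_b=m\omega$. For $1\le n\le m$ the vector $v_{n\omega}$ generates $V_{(n-1)\omega}$, which does not occur in $V_{(n-1)\omega}\otimes V$. So $\gamma(\varphi_b)$ vanishes at these $m$ weights. By degree it is proportional to $\Psi$.

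In general, fix $i$ and decompose $V_\eta$ and $V$ under the $i$-th copy of $U_q(sl_2)$. Then (3.3) becomes a sum of $sl_2$ expressions multiplied by exponentials $e^\nu$ with $\nu\perp\alpha_i$. Hence the spin $m$ component of any $\gamma(\varphi)$ is the $sl_2$ polynomial just found times an $s_i$-invariant polynomial. The reflection $s_i$ permutes the factors of $\Psi$ with $\beta\neq\alpha_i$. Therefore $\delta/\Psi$ is $W$-invariant.

The poles of $\delta/\Psi$ lie on the divisors $e^\beta=q_\beta^{2n}$ with $\beta>0$ and $n\geq1$. The reflection $s_\beta$ moves such a divisor to $e^\beta=q_\beta^{-2n}$, which has no component in common with the zero set of $\Psi$. So there are no poles.

Put $m(\beta)=\sum_{n\ge1}\dim V[n\beta]$, a $W$-invariant function of $\beta$. The highest exponent of $\delta$ is
$$\sum_b\eta_b=\sum_im(\alpha_i)\omega_i=\tfrac12\sum_{\beta>0}m(\beta)\beta,$$
and this is also the highest exponent of $\Psi$. An invariant polynomial with highest exponent zero is constant, which proves the claim.

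For antidominant $\lambda$ we have $\Psi(\lambda)\ne0$. Thus $\Delta_{\lambda,\lambda}\cong\mathcal N(\emptyset,-)\otimes_{\mathcal R}\mathbb C_\lambda$ and $\Delta^\epsilon_{\lambda,\lambda}\cong\mathcal N(\emptyset,-)\otimes_{\mathcal R}\mathbb D_\lambda$. The functor $\mathcal N(\emptyset,-)$ is a projective $\mathcal N$-module and is flat over $\mathcal R$. This gives (3.2). ∎

As a consequence we obtain the quantum version of Kostant's identities [Ko].

**Lemma 5** *(shift relations).* *Let $\Omega=-\Omega$ be a finite $W$-stable subset of $P$ that contains the weights of $Y$. For $f\in\mathcal R$ write $\prod_{\nu\in\Omega}(y-f^\nu)=\sum_lc_ly^l$, with $c_l\in\mathcal R$. Then, in $\mathcal N(Y,Y)$,*
$$\sum_lc_l^{in}(f^{out})^l=0=\sum_lc_l^{out}(f^{in})^l,\qquad\prod_{\nu:\,Y[\nu]\ne0}\big(U_Y-q^{|\nu|^2}e^\nu\big)=0.$$
*In the last product the coefficients, which lie in $\mathcal R$, act as inner loops.*

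**Proof:** For generic $\lambda$ the module $M^\vee_\lambda\otimes Y$ is a direct sum of modules $M_{\lambda+\nu}$, and the relations hold on each of them. Now use $\mathcal N(Y,Y)=\mathcal N(\emptyset,Y\otimes Y^*)$ and the injectivity of $\gamma$. ∎

## 4 Finiteness properties of $\mathcal A$

We identify a collar of $c$ with the annulus, with $\Sigma_1$ on the inner side. An $\mathcal A$-module $\mathcal M$ then gives an $\mathcal N$-module
$$F(Y)=\mathcal S(\emptyset,Y)\otimes_{\mathcal A}\mathcal M,\qquad F(\emptyset)=\mathcal M.$$
From now on $\mathcal R$ acts on $\mathcal M$ through $W_c$ and on $F(Y)$ through the inner loops. In this section we show that the eigenvalues on $F(Y)$ stay within bounded distance of those on $\mathcal M$.

The category $\mathcal S$ is defined over the countable field $\mathbb F$ generated by the numbers $q^{(\nu,\nu')}$ with $\nu,\nu'\in P$. Let $\mathcal A_{\mathbb F}$ be the corresponding form of $\mathcal A$. For generic $q$ the Noetherian property below is due to [BFR1], and we follow their strategy.

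**Proposition 6** *(finite generation).* *The algebra $\mathcal A_{\mathbb F}$ is Noetherian, and each $\mathcal S(\emptyset,Z)$ is a finitely generated right $\mathcal A$-module.*

**Proof:** Present $\Sigma^\circ$ as a disc with bands, and work over $\mathbb F$. The graph algebra is
$$\mathcal L=\bigoplus_{(\eta_e)}\ \bigotimes_e V_{\eta_e}\otimes V_{\eta_e}^*,$$
with one tensor factor for each end of a band $e$, arranged in the order of the ends. One has $\mathcal S(\emptyset,Z)=(Z\otimes\mathcal L)^{inv}$ and $\mathcal A_{\mathbb F}=\mathcal L^{inv}$ [BBJ, GJS, BFR1]. To multiply two elements, one brings corresponding ends together by braidings of a fixed sign and then decomposes the tensor product in each band.

Put $\mathrm{ht}\,\nu=(\nu,2\rho^\vee)$ and filter $\mathcal L$ by $\sum_e\mathrm{ht}\,\eta_e$. In the associated graded algebra only the Cartan components $V_{\eta+\eta'}\subset V_\eta\otimes V_{\eta'}$ survive. On these a braiding of two strands at the same end is a scalar.

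Number the ends by $l=1,2,\dots$ and let $\nu_l$ be the weight at the end $l$. Filter again by
$$C\sum_e\mathrm{ht}\,\eta_e\pm\sum_l l\,\mathrm{ht}\,\nu_l,$$
with $C$ large enough to make this nonnegative. In braidings between different ends, all off-diagonal terms of the $R$-matrix move weight in the same direction. For the right choice of sign they therefore lower the degree. In the second graded algebra the product of weight vectors is, up to nonzero scalars, the Cartan product at each end.

This algebra is generated by the tensors $u_1,\dots,u_N$ of weight vectors in the summands where one $\eta_e$ is fundamental and the others vanish. Order them by total height. Both the braiding and its inverse are scalar on Cartan components. Using the one that lowers the weights of $u_j$, we obtain
$$u_iu_j=c_{ij}u_ju_i+\sum_{s<j}\sum_tc_{ij}^{st}u_su_t\qquad(j<i,\quad c_{ij}\ne0).$$
A finitely generated algebra with such relations is Noetherian [BG, Proposition I.8.17]. Hence $\mathcal L$ is Noetherian on both sides.

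If $N$ is an $\mathcal L^{inv}$-submodule of $(Z\otimes\mathcal L)^{inv}$, projection onto invariants recovers $N$ from the $\mathcal L$-module that it generates. So $(Z\otimes\mathcal L)^{inv}$ is a Noetherian $\mathcal L^{inv}$-module on either side. Finite generation persists after extension of scalars to $\mathbb C$. ∎

**Lemma 7** *(bounded shifts).* *For $x\in\mathcal S(\emptyset,Z)$ there is a finite set $\Omega$ such that, in the notation of Lemma 5,*
$$\sum_lf^l\,x\,c_l=0=\sum_lc_l\,x\,f^l\qquad(f\in\mathcal R). \tag{4.1}$$
*In particular, if $v\in\mathcal M$ has eigenvalue $\lambda$, then*
$$\prod_{\nu\in\Omega}\big(f-f(\lambda+\nu)\big)\,xv=0. \tag{4.2}$$

**Proof:** Fuse the strands of $x$ that cross $c\times[0,1]$ into one color $Y$, and pull this strand to the top. Then $x=(\mathrm{ev}_Y\otimes1_Z)\circ x'$, where $x'\in\mathcal S(\emptyset,Y\otimes Y^*\otimes Z)$ does not meet $c\times[0,1]$. The loop $c$ placed below $x$ slides up to the outer loop of the point $Y$. The inner loop placed above $x$ is the inner loop of $Y$. Now apply Lemma 5. ∎

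By (4.2), the module $\mathcal R\,xv$ is finite dimensional and its eigenvalues are among the $\lambda+\nu$ with $\nu\in\Omega$. By Proposition 6, $F(Z)=\sum_jx_j\mathcal M$ for finitely many $x_j$, so one set $\Omega$ serves for all of $F(Z)$.

## 5 The edge of the spectrum

This section contains the main geometric argument. Where the spectrum has an edge, two Wilson lines braid by a scalar. The Euler characteristic of $\Sigma_a$ then bounds the position of the edge.

### 5.1 Two Wilson lines

Put two points of color $V=V_\eta$ in the collar. By their *rotation around $\Sigma_a$* we mean $U_{V\otimes V}$ if $a=1$ and $U_{V\otimes V}^{-1}$ if $a=2$. The two cases are exchanged by the orientation preserving flip of the collar. The quotient of the braid group that appears in the next lemma is the Heisenberg group studied in [BPS].

**Lemma 8** *(abelian statistics).* *Suppose that the endomorphisms of this pair in the skein category of $\Sigma_a$ act on a nonzero vector space. Assume that (2.1) holds there and that the exchange $\sigma$ acts by $q^{|\eta|^2}$. Then the rotation around $\Sigma_a$ has an eigenvalue $q^{4|\eta|^2+4y}$ with*
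$$y\le-\Big((2g_a-1)\rho-\sum_{j\in\Sigma_a}I_j,\ \eta\Big).$$
*Here $y$ belongs to a finite set of rational numbers that depends only on $\eta$ and the labelled surface.*

**Proof:** Let $\Sigma_a$ contain $n$ holes, so that its Euler characteristic is $\chi=1-2g_a-n$. Let $u$ be the rotation around $\Sigma_a$ of the point nearer to $\Sigma_a$. Let $\tau=q^{|\eta|^2+2(\rho,\eta)}$ be the twist of this point. The rotation of the pair is $u\sigma u\sigma$. As framed braids,
$$u=\tau^{\chi}\prod_{i=1}^{g_a}[a_i,b_i]\prod_{j=1}^nz_j .$$
Here $a_i$ and $b_i$ move the nearer point along the cycles of a handle, and $z_j$ is conjugate to its rotation $U_V$ in the collar of the $j$-th hole. Without framings this is the usual relation in $\pi_1(\Sigma_a)$. The number of twists is given by the Poincaré-Hopf theorem. Its sign is fixed by the disc, where $u=\tau$.

The surface braid group has the relations [Be, Theorem 1.1]
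$$\sigma^{-1}a_i\sigma^{-1}b_i=b_i\sigma^{-1}a_i\sigma,\qquad\sigma^{-1}z_j\sigma z_l=z_l\sigma^{-1}z_j\sigma\quad(j<l).$$
Since $\sigma$ is a scalar, each commutator is $\sigma^{\pm2}$ and the $z_j$ commute. The product of the commutators is therefore $\sigma^b$ with $|b|\le2g_a$. We do not need the sign of $b$.

By Lemma 5 and (2.1), the $z_j$ have a common eigenvector, with eigenvalues $q^{|\nu_j|^2+2(I_j+\rho,\nu_j)}$ for some weights $\nu_j$ of $V$. On this vector $u\sigma u\sigma$ acts by $q^x$, where
$$x=2\chi\big(|\eta|^2+2(\rho,\eta)\big)+(2b+2)|\eta|^2+2\sum_j\big(|\nu_j|^2+2(I_j+\rho,\nu_j)\big).$$
Insert $b\le2g_a$, $|\nu_j|\le|\eta|$ and $(I_j+\rho,\nu_j)\le(I_j+\rho,\eta)$. The result is
$$x\le4|\eta|^2+4\Big((1-2g_a)\rho+\sum_jI_j,\ \eta\Big).\qquad∎$$

### 5.2 Exposed points

Fix a coset $\lambda_0+P$ and let $S\subset(\lambda_0+P)^2$. Take $0\ne\xi\in P$ and $V=V_{\xi^+}$. We call $s=(s_1,s_2)\in S$ *exposed in the direction $(\xi,0)$* if $S$ contains none of the points
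$$(s_1+2\xi-\nu,\ s_2),\qquad\nu\ne2\xi\ \text{ a weight of }V\otimes V. \tag{5.1}$$
The direction $(0,\xi)$ is defined in the same way. In either case $s_a$ denotes the coordinate concerned.

**Proposition 9** *(exposed points).* *Let $c$ be balanced, let $\mathcal M$ be flat, and put*
$$S=\{(\lambda,\mu)\in(\lambda_0+P)^2:\ \mathrm{Ext}^\bullet(\Delta_{\lambda,\mu},F)\ne0\}.$$
*If $s\in S$ is exposed in the direction $(\xi,0)$ or $(0,\xi)$, then*
$$(s_a,\xi)\in J_\xi+\tfrac12\kappa\mathbb Z, \tag{5.2}$$
*where $J_\xi$ is a finite set of rational numbers, independent of $s$, all of them at most $-2(\rho,\xi^+)$.*

**Proof:** Let $s=(\lambda,\mu)$ be exposed in the direction $(\xi,0)$, and consider
$$E=\mathrm{Ext}^\bullet\big(\Delta_{\lambda+2\xi,\mu},\,F(V\otimes V\otimes-)\big).$$
Morphisms supported in $\Sigma_1$ commute with those supported further out in the collar. So they act on $F(V\otimes V\otimes-)$, and hence on $E$.

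By (3.1) and Lemma 3, $E$ is computed from a filtration whose subquotients are multiples of $\Delta_{\lambda+2\xi-\nu,\mu}$, with $\nu$ a weight of $V\otimes V$. Only $\nu=2\xi$ contributes. Thus $E\cong\mathrm{Ext}^\bullet(\Delta_{\lambda,\mu},F)\ne0$, and the rotation around $\Sigma_1$ acts on $E$ by the scalar
$$\theta_{\lambda+2\xi}/\theta_\lambda=q^{4|\xi|^2+4(\lambda,\xi)}.$$

The weight $2\xi$ occurs only in the Cartan component of $V\otimes V$. The same filtration argument shows that the other components contribute nothing to $E$. Hence $\sigma=q^{|\xi|^2}$ on $E$. Lemma 8 and Definition 1 now give (5.2).

For the direction $(0,\xi)$ use $\mathrm{Ext}^\bullet(\Delta_{\lambda,\mu+2\xi},F(-\otimes V^*\otimes V^*))$. The rotation around $\Sigma_2$ acts on it by $\theta_{\mu+2\xi}/\theta_\mu$. The highest weights of $V$ and $V^*$ have the same length and the same scalar product with $\rho$, so the conclusion is the same. ∎

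### 5.3 Thickening the support

Let $K\subset P\otimes\mathbb R$ be the convex hull of $W(2\rho)$. It satisfies $K=-K$, and its facets lie on the hyperplanes $(\xi,\cdot)=2(\rho,\xi^+)$ with $\xi\in W\omega_i$. We use $r$ to identify $\lambda_0+P$ with a translate of $P$ in $P\otimes\mathbb R$. For any $S\subset(\lambda_0+P)^2$ put
$$\widehat S=S+(K\times K).$$
This is a closed set. The facets of all lattice translates of $K\times K$ span a locally finite family of hyperplanes. We call a boundary point of $\widehat S$ *simple* if it lies on only one of them. Near such a point $\widehat S$ is a half space.

The use of weight polytopes here is in the spirit of [SV]. Bounds similar to (5.2) appear for Hamiltonian reductions of $\mathcal D$-modules in [MN].

**Lemma 10** *(boundary points).* *Let $z$ be a simple boundary point of $\widehat S$ with outer normal $(\xi,0)$ or $(0,\xi)$, where $\xi\in W\omega_i$. Then $z\in s+K\times K$ for some $s\in S$ that is exposed in this direction, and*
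$$(\xi,z_a)=(\xi,r(s_a))+2(\rho,\omega_i).$$

**Proof:** Take the normal $(\xi,0)$. The point $z$ lies on the corresponding facet of some $s+K\times K$, which gives the formula.

Write $K=K'+\mathrm{conv}\,W(2\omega_i)$ with $K'=\mathrm{conv}\,W(2\rho-2\omega_i)$. On the second summand the function $(\xi,\cdot)$ is maximal only at $2\xi$. Hence $z_1-r(s_1)-2\xi\in K'$.

Suppose that a point $s'$ of the form (5.1) lies in $S$. Then $z_1-r(s_1')\in K'+\nu\subset K$, so that $z\in s'+K\times K$. Since $(\xi,\nu)<2|\xi|^2$, the point $z$ is not on the facet of this polytope with outer normal $(\xi,0)$. As $z$ is simple, it lies in the interior of the polytope or inside the opposite facet. In both cases the polytope covers the outer side of the hyperplane near $z$. This contradicts $z\in\partial\widehat S$. ∎

## 6 The spectrum of the Wilson loops

In this section $c$ is balanced. We first show algebraically that the spectrum is large, and then pass to Hilbert spaces.

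### 6.1 A cone of eigenvalues

**Proposition 11** *(cone).* *Let $\mathcal M$ be a flat module on which $\mathcal R$ is diagonalizable, and let $\lambda_0$ be an eigenvalue. Put*
$$\Lambda=\{\nu\in P:\ \lambda_0+\nu\text{ is an eigenvalue of }\mathcal M\}.$$
*Then finitely many translates of $\Lambda$ cover all lattice points in some translate of a nonempty open convex cone.*

**Proof:** After conjugating $\lambda_0$ we may assume that $x_0=r(\lambda_0)$ lies in the closed negative chamber. Let $S$ be as in Proposition 9. By (3.2) we have $(\lambda_0,\lambda_0)\in S$. Choose a small open ball $O$ around $x_0-\rho$ that lies in $x_0+K$ and in the open negative chamber. Then $O\times O\subset\widehat S$.

For generic $z^0\in O\times O$, the ray $\{tz^0:t\ge1\}$ crosses the hyperplanes of Section 5.3 transversally and one at a time. Suppose that it leaves $\widehat S$ at a point $z$. The outer normal at $z$ has positive scalar product with the direction of the ray, so $(\xi,z_a)>0$. But Lemma 10 and (5.2) give
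$$(\xi,z_a)=(\xi,r(s_a))+2(\rho,\xi^+)\le0 .$$
Hence the ray stays in $\widehat S$. Since $\widehat S$ is closed, it contains $(p,p)$ for all $p\in\bigcup_{t\ge1}tO$. This union contains a translated open convex cone that lies as deep in the negative chamber as we wish.

Let $Z\in\mathcal C$ contain all weights in $2K\cap P$. For $p$ in the translated cone, choose $(\lambda,\mu)\in S$ with $r(\lambda),r(\mu)\in p+K$. If the cone is deep enough, $\lambda$ is antidominant and the weights $\lambda-\nu$ with $Z[\nu]\ne0$ are pairwise inequivalent. By Lemma 3, $\Delta_{\lambda,\mu}$ is then a direct summand of $\Delta_{\lambda,\lambda}(-\otimes Z)$. Equations (3.1) and (3.2) give
$$\mathrm{Ext}^\bullet_{\mathcal R}(\mathbb C_\lambda,F(Z^*))\ne0 .$$

The $\mathcal R$-module $F(Z^*)$ is locally finite, so $\lambda$ is one of its eigenvalues. By Section 4, $\lambda+\nu$ is an eigenvalue of $\mathcal M$ for some $\nu$ in a fixed finite set. Thus every $p$ in the translated cone lies within bounded distance of $x_0+\Lambda$. ∎

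### 6.2 Bounded representations

Suppose now that $\pi:\mathcal A\to B(\mathcal H)$ is a representation of the kind that Theorem 2 excludes. By (2.2), the operators $\pi(W_c(f))$ generate a commutative $C^*$-algebra. Let $X\subset T$ be the set of points at which evaluation extends to a character of this algebra. It is nonempty, compact and $W$-invariant.

**Lemma 12** *(eigenvectors).* *If $q^{2\lambda}\in X$, there is a simple flat module $\mathcal M$ on which $\mathcal R$ is diagonalizable, such that $\lambda$ is an eigenvalue and all eigenvalues give points of $X$.*

**Proof:** Extend the character to a state on $B(\mathcal H)$. The cyclic vector $v$ of its GNS representation has eigenvalue $\lambda$. By (4.2), $\mathcal R$ acts locally finitely on $\mathcal Av$. It acts by commuting normal operators, so it is diagonalizable there, with eigenvalues in $X$. Any simple quotient of the cyclic module $\mathcal Av$ has the required properties. ∎

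We shall use the following observation twice. If a semigroup $\Gamma\subset P$ generates a subgroup of finite index, then $q^{2\Gamma}$ is dense in $T_c$. Indeed, its closure is a compact semigroup, hence a subgroup. No nontrivial character is constant on this subgroup, because $\kappa$ is irrational.

**Proposition 13** *(full spectrum).* *$X$ contains $T_c$.*

**Proof:** *Step 1: $X$ contains an open subset of $T_c$.* Take $t\in X$. By Lemma 12, Proposition 11 and the observation, finitely many translates of the closed set $X\cap tT_c$ cover $tT_c$. So $tu\in X$ for all $u$ in a nonempty open subset of $T_c$.

By (2.2), every point $x\in X$ satisfies $\bar x^{-1}\in Wx$. Hence $\bar t^{-1}u=w(t)w(u)$ on a smaller open set, with one fixed $w$. This forces $w=1$, and then $t\in T_c$.

*Step 2: the ring of shift operators.* By Step 1 we can choose $q^{2\lambda}\in X\cap T_c$ whose coordinates $e^{\omega_i}(\lambda)$ are algebraically independent over the countable field $\mathbb F$. Let $\mathcal M$ be given by Lemma 12. The weights $\lambda+\nu$ are pairwise inequivalent, so the eigenspaces give a grading $\mathcal M=\bigoplus_{\nu\in P}\mathcal M_\nu$. Let the field $\mathbb K=\mathbb F(T)$ of rational functions act on $\mathcal M_\nu$ by evaluation at $\lambda+\nu$.

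Let $\bar{\mathcal A}$ be the image of $\mathcal A_{\mathbb F}$ in $\mathrm{End}\,\mathcal M$. By Lemma 7, each $x\in\bar{\mathcal A}$ is a finite sum of homogeneous operators $x_\nu$, and $x_\nu f=f^{-\nu}x_\nu$. For a nonconstant $f\in\mathbb F[P]^W$ the functions $f^{-\nu}$ are distinct. The Vandermonde system
$$xf^l=\sum_\nu(f^{-\nu})^lx_\nu$$
then shows that $x_\nu\in\mathbb K\bar{\mathcal A}$. Hence $\mathcal B=\mathbb K\bar{\mathcal A}$ is a $P$-graded ring.

In (4.1) the coefficient $c_0$ is nonzero whenever $f\ne0$. So the nonzero elements of $\mathbb F[P]^W$ form an Ore set in $\bar{\mathcal A}$. The localization $\mathbb K^W\bar{\mathcal A}$ is Noetherian by Proposition 6. The ring $\mathcal B$ is a finitely generated right module over it, and is therefore right Noetherian.

Moreover $\mathcal B$ is prime. Indeed, if $x,y\in\mathcal B$ are nonzero, then $\bar{\mathcal A}y\mathcal M$ spans $\mathcal M$ by simplicity, so that $x\bar{\mathcal A}y\ne0$.

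*Step 3: long chains of shifts.* A graded-prime right Noetherian ring, graded by an abelian group, has a graded-simple graded-Artinian ring of fractions $\mathcal Q$ with homogeneous regular denominators [GS, Theorem 1]. By the graded Wedderburn theorem [NV], $\mathcal Q$ is a matrix ring, with shifted grading, over a graded division ring. Let $\Lambda_0\subset P$ be the group of degrees of this division ring.

The degrees that occur in $\mathcal B$ lie in finitely many cosets of $\Lambda_0$. They include every $\nu$ with $\mathcal M_\nu\ne0$, because $\mathcal M=\mathcal A\mathcal M_0$. By Proposition 11, $\Lambda_0$ has finite index in $P$.

Every element of $\Lambda_0$ is the degree of a unit of $\mathcal Q$, and such a unit is a quotient of two homogeneous regular elements of $\mathcal B$. So the degrees of the homogeneous regular elements of $\mathcal B$ form a semigroup $\Gamma$ that generates a subgroup of finite index. In particular, $q^{2\Gamma}$ is dense in $T_c$.

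Given $\varepsilon>0$, choose $\nu_1,\dots,\nu_N\in\Gamma$ one after the other so that the points $q^{2(\nu_1+\dots+\nu_l)}$ are $\varepsilon$-dense in $T_c$. Choose regular elements $x_l$ of degree $\nu_l$. Their product $x_N\cdots x_1$ is nonzero on some $\mathcal M_\nu$. Then all the spaces $\mathcal M_{\nu+\nu_1+\dots+\nu_l}$ are nonzero, so $X\cap T_c$ is $\varepsilon$-dense in $T_c$. Since $X$ is closed, it contains $T_c$. ∎

## 7 Jordan blocks at the walls

It remains to show that some point of $T_c$ cannot belong to $X$. Let $\alpha$ be the simple root fixed in Section 3.1. Choose a real weight $\lambda_0\perp\alpha$ such that
$$(\lambda_0,\beta)\notin\mathbb Q+\mathbb Q\kappa\quad\text{for all }\beta\in P\text{ not proportional to }\alpha. \tag{7.1}$$
This excludes only countably many hyperplanes in $\alpha^\perp$.

If $\lambda_0+\nu$ and $\lambda_0+\nu'$ are equivalent through $w\in W$, then (7.1) forces the image of $1-w^{-1}$ into $\mathbb R\alpha$. So $w\in\{1,s_\alpha\}$ and $\nu=w\nu'$. Consequently the weights in
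$$H=\{\lambda\in\lambda_0+P:\ (\lambda,\alpha)\le0\}$$
are pairwise inequivalent. They are all antidominant. For those with $(\lambda,\alpha)<0$, the point $q^{2\lambda}$ has trivial stabilizer in $W$.

**Proposition 14** *(Jordan blocks).* *Let $c$ be balanced. If $\lambda_0$ is an eigenvalue of a flat module $\mathcal M$, then $\mathcal R$ is not diagonalizable on $\mathcal M$.*

**Proof:** Assume that $\mathcal R$ is diagonalizable, and put
$$S^\epsilon=\{(\lambda,\mu)\in H^2:\ \epsilon\cdot\mathrm{Hom}(\Delta^\epsilon_{\lambda,\mu},F)\ne0\}.$$
Every $f\in\mathcal R$ is $s_\alpha$-invariant, so $f(\lambda_0+\epsilon\alpha)=f(\lambda_0)$. By (3.2), $\mathrm{Hom}(\Delta^\epsilon_{\lambda_0,\lambda_0},F)$ is therefore the space of all linear maps from $\mathbb D$ to the $\lambda_0$-eigenspace of $\mathcal M$. Hence $(\lambda_0,\lambda_0)\in S^\epsilon$.

*Step 1: exposed points.* Let $s\in S^\epsilon$ be exposed in some direction, and suppose that the points (5.1) for this direction all lie in $H^2$. We claim that (5.2) holds.

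For the direction $(\xi,0)$ and $s=(\lambda,\mu)$, put
$$E=\epsilon\cdot\mathrm{Hom}\big(\Delta^\epsilon_{\lambda+2\xi,\mu},\,F(V\otimes V\otimes-)\big).$$
The morphisms supported in $\Sigma_1$ commute with $\epsilon$, so they act on $E$. The filtration of Lemma 3 splits over $\mathbb D$, because distinct weights in $H$ are inequivalent. Thus $E=\epsilon\cdot\mathrm{Hom}(\Delta^\epsilon_{\lambda,\mu},F)\ne0$, and only the Cartan component contributes. Since $\epsilon E=0$, the rotation acts by $\theta_{\lambda+2\xi}/\theta_\lambda$. The argument now ends as in Proposition 9, and the direction $(0,\xi)$ is treated in the same way.

*Step 2: leaving the wall.* Take $\xi=-\alpha$. The points (5.1) then have a strictly smaller scalar product with $\alpha$ in the coordinate concerned, so they lie in $H^2$. The number $(s_a,-\alpha)$ is rational and nonnegative, which is incompatible with (5.2). Hence no point of $S^\epsilon$ is exposed in the direction $(-\alpha,0)$ or $(0,-\alpha)$. It follows that $S^\epsilon$ contains points for which both $(s_1,\alpha)$ and $(s_2,\alpha)$ are arbitrarily negative.

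*Step 3: returning to the diagonal.* For large $C$ consider the convex region
$$O_C=\{z:\ (z_1,\alpha)<-C,\ (z_2,\alpha)<-C\}.$$
Suppose that it contains a simple boundary point of $\widehat{S^\epsilon}$. By Lemma 10 and Step 1, a nearby point $s\in S^\epsilon$ satisfies (5.2) for some $\xi\in W\omega_i$. If $\xi$ is not proportional to $\alpha$, this contradicts (7.1). If it is, then $(s_a,\xi)$ is a rational number too large in modulus to lie in $J_\xi$.

So $O_C$ contains no simple boundary point. By Step 2 it contains interior points of $\widehat{S^\epsilon}$. A generic segment from such a point to a point of $O_C\setminus\widehat{S^\epsilon}$ would contain a simple boundary point. Hence $O_C\subset\widehat{S^\epsilon}$. In particular, there are $(\lambda,\mu)\in S^\epsilon$ with $\lambda-\mu\in2K$ and $(\lambda,\alpha)$ arbitrarily negative.

*Step 4: the contradiction.* Let $Z$ contain all weights in $2K\cap P$, and take a pair $(\lambda,\mu)$ from Step 3 far from the wall. By Lemma 3, $\Delta^\epsilon_{\lambda,\mu}$ is a direct summand of $\Delta^\epsilon_{\lambda,\lambda}(-\otimes Z)$. So
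$$\epsilon\cdot\mathrm{Hom}_{\mathcal R}(\mathbb D_\lambda,F(Z^*))\ne0 .$$
The point $q^{2\lambda}$ has trivial stabilizer, so $T\to T/W$ is étale there, and some $f\in\mathcal R$ satisfies $f(\lambda+\epsilon\alpha)=\epsilon$. This $f$ vanishes at $\lambda$, yet it is nonzero on the generalized $\lambda$-eigenspace of $F(Z^*)$.

On the other hand, $F(Z^*)$ is the sum of the finite dimensional modules $\mathcal R\,x_jv$, where the $x_j$ are finitely many generators and $v$ runs over the eigenvectors in $\mathcal M$. If $\lambda$ occurs in $\mathcal R\,x_jv$, then $v$ has an eigenvalue $\lambda'\in\lambda+\Omega$. The set $\Omega$ does not depend on $\lambda$. We may therefore assume that $\lambda'+\Omega\subset H$, so that these weights are pairwise inequivalent.

By (4.2), every element of $\mathcal R$ that separates these weights is diagonalizable on $\mathcal R\,x_jv$. Such elements span $\mathcal R$. Hence the generalized $\lambda$-eigenspace of $F(Z^*)$ consists of eigenvectors, and $f$ vanishes on it. This is a contradiction. ∎

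**Proof of Theorem 2:** If such a representation existed, Proposition 13 would give $q^{2\lambda_0}\in X$. Lemma 12 would then provide a flat module with eigenvalue $\lambda_0$ on which $\mathcal R$ is diagonalizable. Proposition 14 forbids this. ∎

**Corollary 15** *(the level is rational).* *Let $\mathfrak g$ be simple, let $k$ be irrational, and let $\Sigma$ be a closed surface of genus at least four without marked points. Then neither $\mathcal A_{CS}$ nor the $\mathfrak g$-skein algebra of $\Sigma$ has a nonzero $C^*$-seminorm. In particular, neither has a state for which the observables act by bounded operators.*

**Proof:** Choose $c$ with $g_1,g_2\ge2$. The skein algebra of $\Sigma$ is a quotient of $\mathcal A_{CS}$, because a contractible Wilson loop has the value $f(\rho)$. A nonzero $C^*$-seminorm would give a representation excluded by Theorem 2. ∎

Thus the failure of the Haar functional at irrational level cannot be repaired within the framework of $C^*$-algebras, either by another functional or by a truncation.

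## 8 Outlook

Three questions are not settled here.

The first concerns genus two and three. There one side of $c$ has genus one, and without marked points Lemma 8 gives only $y\le-(\rho,\eta)$. This is too weak for the ray argument in Proposition 11, but it suffices for Proposition 14. Moreover, for the generic weight $\lambda$ in Step 2 of Proposition 13, condition (5.2) can never hold, so the proof of Proposition 11 remains valid for that weight. Hence $X$ contains no such generic point, and $X\cap T_c$ has Haar measure zero. We do not exclude representations with such a small spectrum.

The second concerns rational levels that are not integers. Our argument uses both the semisimplicity of $\mathcal C$ and the density of the shifts, and it says nothing at roots of unity.

The third concerns unbounded operators. Boundedness is the natural requirement for a compact gauge group, whose classical observables are bounded functions. We do not know whether, for general $\mathfrak g$, it follows from the existence of a positive trace.
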